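\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rfl}{Refl}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\res{\mathbin{\upharpoonright}}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\TT{\mathbb T}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathcal F}
\newcommand\gch{\textsf{\textup{GCH}}}

\title{Stationary reflection by shooting clubs over Magidor forcing}
\author{Claude}
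\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Oren's theorems on stationary reflection at the successor of a singular cardinal of arbitrary cofinality. Under $\gch$, they yield countable simultaneous reflection at $\aleph_{\omega_1+1}$ from a cardinal $\kappa$ that is $\kappa^+$-supercompact. Our model is obtained by Magidor forcing followed by an ordinary iteration of club shooting. No new Prikry-type forcing is needed, and the approachability hypotheses are removed.
\end{abstract}
\maketitle

\section*{Introduction}

Stationary reflection is a basic test case for compactness at small cardinals. At $\aleph_2$ its strength is known exactly, by work of Baumgartner \cite{Baum}, Magidor \cite{Mag82}, and Harrington and Shelah \cite{HS}. At successors of singular cardinals much less is known. Magidor \cite{Mag82} obtained reflection at $\aleph_{\omega+1}$ from infinitely many supercompact cardinals.

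One line of later work combines reflection with the failure of the singular cardinal hypothesis. Sharon \cite{Sharon}, Poveda, Rinot and Sinapova \cite{PRS}, and, at $\aleph_{\omega_1}$, Benhamou and Sinapova \cite{BS} attach \emph{traces} to a name for a stationary set. Sets with stationary traces reflect, and the others are destroyed by a Prikry-type iteration.

A second line lowers the large cardinal assumption by singularizing a measurable cardinal $\kappa$. Cummings, Foreman and Magidor \cite{CFM} showed that Prikry forcing over a $\kappa^+$-supercompact cardinal gives reflection off the set $(E^{\kappa^+}_\kappa)^V$. Hayut and Unger \cite{HU} disposed of this set and reached $\aleph_{\omega+1}$. Oren \cite{Oren} treated arbitrary cofinalities by means of two new Prikry-type forcings with ``ancestrally forced'' conditions. Each of them requires its own strong Prikry lemma and its own analysis of cardinals.

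We reprove Oren's theorems by first singularizing $\kappa$ and only afterwards shooting clubs, in an iteration of length $\kappa^{++}$ in the style of \cite{HS,CFM}. The point is that the \emph{names} for conditions of this iteration have a dense $\kappa$-closed subset in $V$. Since $\kappa$ has become singular, this alone shows that the iteration adds no $\kappa$-sequences. Thus the iteration needs no Prikry lemma, and one argument covers all three theorems, with or without collapses.

Several ingredients are borrowed. Term forcing is due to Laver, and traces come from the papers cited above. That names become $\kappa^+$-closed when ordered modulo measure one sets is an idea of \cite{HU} and \cite{Oren}. The final step, which reflects the traces of fewer than $\kappa$ lower parts together, follows \cite{Oren}.

\subsection*{Notations and definitions.}
We write $q\le p$ when $q$ is stronger than $p$. An order is \emph{$\mu$-closed} if its decreasing sequences of length less than $\mu$ have lower bounds. The set $E^\lambda_{<\kappa}$ consists of the limit ordinals below $\lambda$ of cofinality less than $\kappa$, and $E^\lambda_\mu$ of those of cofinality $\mu$.

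A set $S$ \emph{reflects at $\delta$} if $\cf(\delta)>\omega$ and $S\cap\delta$ is stationary in $\delta$. For stationary $E\s\lambda$, the principle $\rfl_{<\theta}(E)$ says that any fewer than $\theta$ stationary subsets of $E$ reflect at a common $\delta<\lambda$. We write $\rfl(E)$ for the case of one set.

As in \cite{Oren}, the cofinality $\rho$ is below $\kappa$, and $o(\kappa)\ge\rho$ is understood to provide a Mitchell increasing $\rho$-sequence of normal measures on $\kappa$. For background see \cite{Cum,Gitik}.

\subsection*{Paper overview.}
\begin{enumerate}
\item In Section~\ref{sec:forcing} we introduce the two forcings. Subsection~\ref{sub:P} reviews Magidor forcing $\PP$. Subsection~\ref{sub:Q} constructs the iteration $\QQ$ and contains the central step, Lemma~\ref{dense}.
\item In Section~\ref{sec:proofs} we prove the following theorems. Each assumes that $\gch$ holds, that $\rho<\kappa$ is regular, and that $o(\kappa)\ge\rho$.
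\end{enumerate}

\begin{maintheorem}\label{mt1}
If $\Add(\kappa^+,1)$ forces $\rfl(E^{\kappa^+}_{<\kappa})$, then some cardinal preserving extension satisfies $\cf(\kappa)=\rho$ and $\rfl(\kappa^+)$. If it forces $\rfl_{<\kappa}(E^{\kappa^+}_{<\kappa})$, then the same extension satisfies $\rfl_{<\rho}(\kappa^+)$.
\end{maintheorem}

\begin{maintheorem}\label{mt2}
Suppose $\Add(\kappa^+,1)$ forces that each stationary subset of $E^{\kappa^+}_{<\kappa}$ reflects at points of unboundedly many cofinalities below $\kappa$. Then some forcing extension satisfies $\kappa=\aleph_\rho$, $(\kappa^+)^V=\aleph_{\rho+1}$ and $\rfl(\aleph_{\rho+1})$.
\end{maintheorem}

\begin{maintheorem}\label{mt3}
If $\Add(\kappa^+,1)$ forces $\rfl_{<\kappa}(E^{\kappa^+}_{<\kappa})$, then some forcing extension satisfies $\kappa=\aleph_\rho$, $(\kappa^+)^V=\aleph_{\rho+1}$ and $\rfl_{<\rho}(\aleph_{\rho+1})$.
\end{maintheorem}

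The numbering agrees with \cite{Oren}. The third theorem there has a further hypothesis on the cofinalities of reflection points, and the second has an approachability clause. We need neither.

One point of interpretation concerns the second theorem. In \cite{Oren} the requirement of unboundedly many cofinalities is worded for stationary sets of $V$, but the proof applies it to a stationary set of the extension by $\Add(\kappa^+,1)$. We have stated it in the form in which it is used. We make no claim about the version that assumes it only in $V$.

\section{Introducing the forcing notions}\label{sec:forcing}

Fix $\rho$ and $\kappa$ as above, assume $\gch$, and put $\lambda:=\kappa^+$. Unless we say otherwise, $E^\lambda_{<\kappa}$ is computed in $V$.

\subsection{Constructing $\PP$}\label{sub:P}

This subsection is standard. The forcing is Magidor's \cite{Mag78}, with collapses guided by coherent generic filters, much as in \cite{JOR}. We include proofs for our choice of parameters.

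We treat two versions together. In the version \emph{with collapses}, $\CC(\mu,\nu):=\col(\mu^{++},{<}\nu)$. In the version \emph{without collapses}, $\CC(\mu,\nu):=\{\emptyset\}$.

Let $U$ be a normal measure on $\nu$, with ultrapower $j\colon V\to M$. The forcing $\CC(\nu,j(\nu))^M$ is $\nu^+$-closed and has at most $\nu^+$ maximal antichains in $M$, so there is an $M$-generic filter for it. Such a filter determines a \emph{guide} $\FF$ for $U$. This is the set of functions $F$ such that $\dom(F)\in U$, each $F(\mu)$ lies in $\CC(\mu,\nu)$, and $j(F)(\nu)$ is in the filter. Being a guide is absolute to inner models that contain $V_{\nu+1}$.

Write $F'\le F$ if $\dom(F')\s\dom(F)$ and $F'(\mu)\supseteq F(\mu)$ for all $\mu\in\dom(F')$. Genericity and ${}^\nu M\s M$ give the following.
\begin{itemize}
\item[(G1)] Given $F_i\in\FF$ for $i<\nu$, there is $F\in\FF$ with $F\res(i,\nu)\le F_i$ for all $i$.
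\item[(G2)] Given dense open sets $D_\mu\s\CC(\mu,\nu)$, every member of $\FF$ has an extension $F\in\FF$ with $F(\mu)\in D_\mu$ for all $\mu\in\dom(F)$.
\end{itemize}

\begin{lemma}\label{coherent}
There are a set $Y\s(\rho,\kappa]$ of inaccessible cardinals, a map $\ell\colon Y\to\rho+1$ with $\ell(\kappa)=\rho$, and normal measures $U_{\nu,\xi}$ on $\nu$ with guides $\FF_{\nu,\xi}$, for $\nu\in Y$ and $\xi<\ell(\nu)$, that cohere as follows. If $j$ is the ultrapower map of $U_{\nu,\xi}$, then $\nu\in j(Y)$, $j(\ell)(\nu)=\xi$, and $j(\vec\FF)_{\nu,\zeta}=\FF_{\nu,\zeta}$ for all $\zeta<\xi$.
\end{lemma}

\begin{proof}
Let $\langle U_\xi\mid\xi<\rho\rangle$ be Mitchell increasing, with ultrapowers $M_\xi$. Choose a guide $\FF_\xi$ for $U_\xi$ inside $M_{\xi+1}$. It lies in every later $M_\zeta$, because $U_{\xi+1}\in M_\zeta$. Hence $\langle\FF_\zeta\mid\zeta<\xi\rangle\in M_\xi$. The measures concentrate on disjoint sets, so a single function $g\colon\kappa\to V_\kappa$ represents this sequence modulo $U_\xi$ for every $\xi$. We may assume $g(\nu)\in V_{\nu+\omega}$. Put $g(\kappa):=\langle\FF_\xi\mid\xi<\rho\rangle$.

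Let $Y$ consist of the inaccessible $\nu\in(\rho,\kappa]$ such that $g(\nu)$ is a sequence of guides on $\nu$, of some length $\ell(\nu)\le\rho$, and $g\res\nu$ represents $g(\nu)\res\xi$ modulo the measure of $g(\nu)(\xi)$ for each $\xi<\ell(\nu)$. Then $\kappa\in Y$. For $\nu\in Y$ and $j$ as in the statement, we have $j(g)\res\nu=g\res\nu$ and $j(g)(\nu)=g(\nu)\res\xi$. By absoluteness, $\nu\in j(Y)$.
\end{proof}

Put $\ell(\rho):=-1$. We call the members of $Y\cup\{\rho\}$ \emph{points}, and $\ell(\nu)$ the \emph{level} of $\nu$. Write $\nu\prec\nu'$ if $\nu<\nu'$ and $\ell(\nu)<\ell(\nu')$. The measures on a given point concentrate on different levels, so (G1) and (G2) can be applied to all its guides at once.

\begin{definition}
For $\nu\prec\nu'$, a condition in $\PP(\nu,\nu')$ is a pair $(a,F)$. Here $a=\{\nu_0,\dots,\nu_n\}$ with $\nu=\nu_0\prec\dots\prec\nu_n\prec\nu_{n+1}:=\nu'$, and $F$ is a function with $a\s\dom(F)\s[\nu,\nu')$. For each $k\le n$ we require:
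\begin{enumerate}
\item $F(\nu_k)\in\CC(\nu_k,\nu_{k+1})$;
\item every $\mu\in\dom(F)\cap(\nu_k,\nu_{k+1})$ is a point with $\nu_k\prec\mu\prec\nu_{k+1}$;
\item $F\res(\nu_k,\nu_{k+1})\in\FF_{\nu_{k+1},\xi}$ whenever $\ell(\nu_k)<\xi<\ell(\nu_{k+1})$.
\end{enumerate}
Let $(a',F')\le(a,F)$ iff $a'\supseteq a$ and $F'\le F$. The \emph{top} of $(a,F)$ is $\nu_n$, its \emph{stem} is $(a,F\res(\nu_n+1))$, and its \emph{upper part} is $F\res(\nu_n,\nu')$. Finally, $\PP:=\PP(\rho,\kappa)$.
\end{definition}

There are at most $\nu'$ stems. By (G1), fewer than $\nu'$ conditions with the same stem have a common extension with that stem. So $\PP(\nu,\nu')$ has the $(\nu')^+$-chain condition, and its size is at most $(\nu')^+$.

The conditions with a given $\mu>\nu$ in $a$ form a copy of $\PP(\nu,\mu)\times\PP(\mu,\nu')$. Accordingly, we write a stem with top $\mu$ as a pair $(z,c)$, with $z\in\PP(\nu,\mu)$ and $c\in\CC(\mu,\nu')$.

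If $\ell(\nu_k)<\xi<\ell(\nu_{k+1})$, then by coherence $U_{\nu_{k+1},\xi}$-almost every $\mu$ can be added to $a$, after discarding from $\dom(F)$ the points that violate (2). Hence $\PP$ adds a continuous increasing sequence $\langle\kappa_\xi\mid\xi<\rho\rangle$, cofinal in $\kappa$, with $\ell(\kappa_\xi)=\xi$.

\subsubsection{The cardinal structure}

\begin{lemma}\label{prikry}
$\PP(\nu,\nu')$ adds no subsets of $\nu^+$.
\end{lemma}

\begin{proof}
Call a condition \emph{pure} if $a=\{\nu\}$. We first show that a pure $p=(\{\nu\},F)$ has a pure extension deciding a given sentence $\varphi$. Say that a stem \emph{decides} if some condition with that stem decides $\varphi$.

For each $\mu$, the forcing $\CC(\mu,\nu')$ is $\mu^{++}$-closed and $|\PP(\nu,\mu)|\le\mu^+$. So by (G2) we may assume that for all $\mu\in\dom(F)\setminus\{\nu\}$ and $z\in\PP(\nu,\mu)$, if $(z,c)$ decides for some $c\supseteq F(\mu)$, then $(z,F(\mu))$ decides. For a stem $u$, let $A_u$ be the set of $\mu$ such that $(z,F(\mu))$ decides for some $z\in\PP(\nu,\mu)$ with stem $u$. Note that $\mu\in A_u$ implies $u\in V_\mu$. By normality we may shrink $\dom(F)$ so that $\mu\in A_u$ implies $A_u\in U_{\nu',\ell(\mu)}$.

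Among the extensions of $p$ that decide $\varphi$, take one with $a$ of least size. Suppose it is not pure. Write its stem as $(z,c)$, let $\xi$ be the level of its top, and let $u$ be the stem of $z$. Then $A_u\in U_{\nu',\xi}$. For $U_{\nu',\xi}$-almost every $\mu$, choose $p_\mu$ with stem $(z_\mu,F(\mu))$, where $z_\mu$ has stem $u$, so that all $p_\mu$ decide $\varphi$ the same way. The upper parts of the $z_\mu$ represent a function $F^-$ in the ultrapower. For almost every $\mu$, the upper part of $z_\mu$ is $F^-\res\mu$. Let $A$ be the set of these $\mu$ of level $\xi$.

Attach to $u$ the following upper part.
\begin{itemize}
\item On levels below $\xi$, use $F^-$. It lies in the required guides by coherence.
\item On level $\xi$, use $F\res A$.
\item On higher levels, apply (G1) to the upper parts of the $p_\mu$.
\end{itemize}
Any extension of the resulting condition can be extended to have a point $\mu$ of level $\xi$ in $a$, and then it is below $p_\mu$. So $u$ decides. But $u$ is the stem of an extension of $p$, contradicting minimality.

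The pure conditions form a $\nu^{++}$-closed order. So every pure condition has an extension deciding a given name for a subset of $\nu^+$. For other conditions we use induction on $\nu'$. A condition with top $\mu>\nu$ is a pair in $\PP(\nu,\mu)\times\PP(\mu,\nu')$ whose second coordinate is pure. View the given name as a $\PP(\mu,\nu')$-name for a $\PP(\nu,\mu)$-name, coded by a subset of $\mu^+$. Decide the latter by extending the second coordinate, and apply the induction hypothesis to the first.
\end{proof}

\begin{corollary}\label{cardinals}
Let $G\s\PP$ be generic.
\begin{enumerate}
\item The subsets of $\kappa_0$ in $V[G]$ are added by $\CC(\rho,\kappa_0)$, and those of $\kappa_{\xi+1}$ by $\PP(\rho,\kappa_\xi)\times\CC(\kappa_\xi,\kappa_{\xi+1})$.
\item In $V[G]$, $\rho$ is regular, $\cf(\kappa)=\rho$, and all $V$-cardinals $\ge\kappa$ remain cardinals.
\item Without collapses, all cardinals are preserved. With collapses, the cardinals between $\rho$ and $\kappa$ have order type $\rho$.
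\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{prikry}, $\PP(\mu,\kappa)$ adds no nice $\PP(\rho,\mu)$-names for subsets of $\mu$. This gives (1). The product in (1) has the $\kappa_{\xi+1}$-chain condition, and without collapses it has the $\kappa_\xi^+$-chain condition. With collapses, at most two cardinals survive between $\kappa_\xi$ and $\kappa_{\xi+1}$. The rest follows from the continuity of the sequence and the $\lambda$-chain condition of $\PP$.
\end{proof}

\subsubsection{Preserving stationary sets}

The next lemma combines Shelah's arguments for partial squares \cite{Sh351} and for approachable sets \cite{Sh108}. It is the reason that no approachability hypothesis is needed.

Fix surjections $f_\alpha\colon\kappa\to\alpha$ for $0<\alpha<\lambda$. For $\nu<\kappa$, let $\Gamma_\nu$ be the set of limit $\alpha<\lambda$ for which there is $k<\nu$ such that
\[
f_\alpha[k]\text{ contains a club in }\alpha,\quad\text{and}\quad f_\alpha[k]\cap\beta=f_\beta[k]\text{ for all nonzero }\beta\in f_\alpha[k].
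\]
Then $E^\lambda_{<\kappa}=\bigcup_{\nu<\kappa}\Gamma_\nu$. Indeed, for $\alpha\in E^\lambda_{<\kappa}$, take $N\prec H(\lambda^+)$ of size less than $\kappa$ with $\alpha,\vec f\in N$ and $N\cap\kappa\in\kappa$. Then $k:=N\cap\kappa$ is a witness.

\begin{lemma}\label{closed}
Let $\nu<\kappa$ be an infinite cardinal, let $\delta\le\lambda$ have cofinality greater than $\nu$, and let $S\s\Gamma_\nu\cap\delta$ be stationary in $\delta$. Then $S$ remains stationary after any $\nu^+$-closed forcing.
\end{lemma}

\begin{proof}
Fix a club $e\s\delta\setminus\{0\}$ of order type $\cf(\delta)$ and a well-ordering of the forcing. Let $r$ force that $\dot C$ is a club in $\delta$. For $\beta\in e$ and $b\s e\cap\beta$ of size at most $\nu$, define $r(b,\beta)$ by recursion on $\beta$. It is the least condition that lies below $r$ and below all $r(b\cap\beta',\beta')$ for $\beta'\in b$, and that forces some ordinal $\sigma(b,\beta)\ge\beta$ into $\dot C$.

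Let $h(\beta)<\delta$ bound $\sigma(b,\beta)$ for all $b$ that are finite or of the form $f_\beta[k]\cap e$ with $k<\nu$. There are fewer than $\cf(\delta)$ such $b$. Choose an accumulation point $\alpha\in S$ of $e$ with $h[e\cap\alpha]\s\alpha$.

If $\cf(\alpha)=\omega$, let $b\s e\cap\alpha$ be cofinal of order type $\omega$. Otherwise let $b:=f_\alpha[k]\cap e$, where $k$ witnesses $\alpha\in\Gamma_\nu$. In both cases $b$ is cofinal in $\alpha$, and $\sigma(b\cap\beta,\beta)<\alpha$ for all $\beta\in b$. Hence $r(b,\alpha)\Vdash\alpha\in\dot C$.
\end{proof}

\begin{corollary}\label{preserve}
Let $\delta<\lambda$ have uncountable cofinality $\eta<\kappa$.
\begin{enumerate}
\item If $p\in\PP$ has top $\nu>\rho$ and $\nu^+<\eta$, then some extension of $p$ with the same stem forces that all stationary subsets of $\delta$ that lie in $V$ and are contained in $\Gamma_\nu$ remain stationary.
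\item If $\PP$ has no collapses and $\eta$ is not measurable, then $\PP$ preserves all stationary subsets of $\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to consider clubs contained in a fixed ground model club of order type $\eta$, and these are coded by subsets of $\eta$.

(1) Let $\xi:=\ell(\nu)$, and shrink the upper part to force $\kappa_{\xi+1}>\eta$. By Corollary~\ref{cardinals}, only $\CC(\nu,\kappa_{\xi+1})\times\PP(\rho,\nu)$ is relevant. The first factor preserves our sets by Lemma~\ref{closed}, and it keeps $\cf(\delta)>\nu^+$. The second factor has size at most $\nu^+$.

(2) Points of positive level are measurable. So either $\eta\le\kappa_0$, or $\kappa_\xi<\eta\le\kappa_{\xi+1}$ for some $\xi$. In both cases the subsets of $\eta$ are added by a forcing with the $\eta$-chain condition.
\end{proof}

\subsection{Constructing $\QQ$}\label{sub:Q}

Let $X$ be the set of stems of $\PP$, so $|X|=\kappa$. Let $\ell(x)$ be the level of the top of $x$. Write $x\Vdash^*\varphi$ if some condition with stem $x$ forces $\varphi$. Say that $x$ is \emph{below} $p$ if it is the stem of an extension of $p$. In that case $p\Vdash\varphi$ implies $x\Vdash^*\varphi$. We shall use two facts repeatedly.
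\begin{itemize}
\item[(S1)] The statements $\varphi$ with $x\Vdash^*\varphi$ are closed under conjunctions of length less than $\kappa$.
\item[(S2)] If $\ell(x)<\xi<\rho$ and $i<\kappa$, then $x\Vdash^*\dot\kappa_\xi>i$.
\end{itemize}

We define $\PP$-names $\dot\QQ_\gamma$ by recursion on $\gamma\le\lambda^+$. Let $\TT_\gamma$ be the set of $\PP$-names forced to belong to $\dot\QQ_\gamma$, where names forced to be equal are identified. For $s,t\in\TT_\gamma$ put
\[
s\le t\iff{}\Vdash_\PP s\le t,\qquad\qquad s\le_x t\iff x\Vdash^* s\le t.
\]
Let $\TT^x_\gamma:=(\TT_\gamma,\le_x)$, and let $\Vdash_x$ be its forcing relation. If $s\le_x t$, then the name for ``$s$ if $s\le t$, and $t$ otherwise'' is $\le t$ and is $\le_x$-equivalent to $s$. We refer to this as \emph{mixing}.

At stage $\beta<\lambda^+$ we choose, for each $x\in X$, a $\TT^x_\beta$-name $\dot D^x_\beta$ for a club in $\lambda$ containing $0$.

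\begin{definition}
Let $G\s\PP$ be generic. In $V[G]$, a condition in $\QQ_\gamma$ is a sequence $q=\langle q(\beta)\mid\beta<\gamma\rangle$ of closed bounded subsets of $\lambda$, at most $\kappa$ of them nonempty. We require that every accumulation point $\alpha$ of every $q(\beta)$ lies in $E^\lambda_{<\kappa}$ and satisfies:
\begin{itemize}
\item[$(*)$] there are $p\in G$ and $s\in\TT_\beta$ such that $q\res\beta\le s^G$, and $s\Vdash_x\alpha\in\dot D^x_\beta$ for every stem $x$ below $p$.
\end{itemize}
The order is coordinatewise end-extension. Let $\QQ:=\QQ_{\lambda^+}$.
\end{definition}

Requirement $(*)$ persists when $q\res\beta$ is strengthened. So we may strengthen an initial segment of a condition and leave the rest unchanged. We may also put a new ordinal on top of any $q(\beta)$. By mixing, $\TT^x_\gamma$ is a complete suborder of $\TT^x_\beta$ for $\gamma\le\beta$, with restriction as the projection.

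By $\gch$ and the chain condition of $\PP$, we have $|\TT_\gamma|\le\lambda$ for $\gamma<\lambda^+$. Thus the usual bookkeeping lets us arrange the following.
\begin{itemize}
\item[(B)] Let $\gamma<\lambda^+$, and for each $x\in X$ let $\dot D^x$ be a $\TT^x_\gamma$-name for a club in $\lambda$ containing $0$. Then there is $\beta\ge\gamma$ such that $\dot D^x_\beta$ is equivalent to $\dot D^x$ for all $x$.
\end{itemize}

\subsubsection{Good names}

The \emph{limit} of a decreasing sequence of conditions is obtained by taking the closure of the union in each coordinate. We put $\max\emptyset:=0$.

\begin{definition}
A name $t\in\TT_\gamma$ is \emph{$x$-good} if for each $\beta<\gamma$ there is an ordinal $\delta$ such that
\[
x\Vdash^*\max t(\beta)=\delta\qquad\text{and}\qquad t\res\beta\Vdash_x\delta\in\dot D^x_\beta .
\]
It is \emph{good} if it is $x$-good for every $x\in X$.
\end{definition}

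\begin{lemma}\label{limit}
Let $\vec t=\langle t_i\mid i<\tau\rangle\in V$ be a sequence of good names in $\TT_\gamma$, where $\tau<\kappa$ is a limit ordinal.
\begin{enumerate}
\item $\PP$ forces that if $\vec t$ is decreasing, then its limit is in $\dot\QQ_\gamma$.
\item If $t\in\TT_\gamma$ and $x\Vdash^*$ ``$\vec t$ is decreasing with limit $t$'', then $t$ is $x$-good.
\end{enumerate}
In particular, the good names are $\kappa$-closed under $\le$.
\end{lemma}

\begin{proof}
Fix $\beta<\gamma$. Let $\delta^x_i$ witness that $t_i$ is $x$-good at $\beta$, and let $\delta^x:=\sup_{i<\tau}\delta^x_i$. Since $\dot D^x_\beta$ is forced to be closed,
\begin{equation}\label{eq}
\text{if $s\le_x t_i\res\beta$ for all $i<\tau$, then } s\Vdash_x\delta^x\in\dot D^x_\beta.
\end{equation}
Together with (S1), this gives (2).

For (1), work in $V[G]$ and suppose that $\vec t$ evaluates to a decreasing sequence with limit $q$. By induction, assume $q\res\beta\in\QQ_\beta$, and let $s\in\TT_\beta$ be a name for it. An accumulation point of $q(\beta)$ is already an accumulation point of some $t_i^G(\beta)$, with one possible exception. This is $\alpha:=\sup_i\max t_i^G(\beta)$, when the maxima are not eventually constant.

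In that case let $p\in G$ force this situation, and let $x$ be below $p$. By (S1), the sequence $\langle\delta^x_i\mid i<\tau\rangle\in V$ is nondecreasing, is not eventually constant, and has supremum $\alpha$. So $\alpha\in E^\lambda_{<\kappa}$, and by \eqref{eq} the pair $p,s$ witnesses $(*)$.
\end{proof}

\begin{lemma}\label{dense}
For every $\gamma\le\lambda^+$, the good names are dense in $(\TT_\gamma,\le)$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being trivial. Let $t\in\TT_\gamma$.

\smallskip
$\br$ \emph{Suppose $\gamma=\beta+1$.} Enumerate $X$ as $\langle x_i\mid i<\kappa\rangle$. We build a decreasing sequence of good names $s^\xi\in\TT_\beta$ and an increasing sequence of ordinals $\delta_\xi<\lambda$, for $\xi\le\rho$. Start with a good $s^0\le t\res\beta$ and, by the chain condition of $\PP$, with $\delta_0$ forced to exceed $\max t(\beta)$. At limit stages take limits and suprema.

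Given $s^\xi$ and $\delta_\xi$, use mixing, the induction hypothesis and Lemma~\ref{limit} to find a decreasing sequence $\langle s^\xi_i\mid i<\kappa\rangle$ of good names below $s^\xi$, and ordinals $\alpha^\xi_i>\delta_\xi$, with
\[
s^\xi_i\Vdash_{x_i}\alpha^\xi_i\in\dot D^{x_i}_\beta .
\]
Let $\delta_{\xi+1}:=\sup_{i<\kappa}\alpha^\xi_i$. Let $s^{\xi+1}$ be a good extension of the name for ``$s^\xi_i$, where $i=\dot\kappa_\xi$''.

By (S2), $s^{\xi+1}\le_{x_i}s^\xi_i$ whenever $\xi>\ell(x_i)$. Hence $s^\rho\Vdash_x\delta_\rho\in\dot D^x_\beta$ for every $x$. So $s^\rho$ followed by $t(\beta)\cup\{\delta_\rho\}$ is a good extension of $t$.

\smallskip
$\br$ \emph{Suppose $\cf(\gamma)>\kappa$.} By the chain condition of $\PP$, there is $\beta<\gamma$ such that $t$ is forced to be empty from coordinate $\beta$ on. Apply the induction hypothesis to $t\res\beta$.

\smallskip
$\br$ \emph{Suppose $\gamma$ is a limit of cofinality $\tau\le\kappa$.} Let $\langle\gamma_i\mid i<\tau\rangle$ be increasing, continuous and cofinal in $\gamma$, with $\gamma_0=0$. Build a decreasing sequence $\langle t_i\mid i<\tau\rangle$ with $t_0=t$ such that
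\begin{equation}\label{eq2}
t_i\res\gamma_i\text{ is good, and $t_i$ agrees with $t$ on }[\gamma_i,\gamma).
\end{equation}
At successor steps use the induction hypothesis. At a limit step $j$ take the limit. Lemma~\ref{limit} shows that its restriction to each $\gamma_i$, $i<j$, is a good name, so \eqref{eq2} holds for $j$. If $\tau<\kappa$, one more limit finishes the proof.

Now let $\tau=\kappa$. We define a decreasing sequence $\langle t^\xi\mid\xi\le\rho\rangle$ with $t^0=t$. Given $t^\xi$, let $\langle t^\xi_i\mid i<\kappa\rangle$ be the sequence just constructed, with $t^\xi$ in place of $t$. Let $t^{\xi+1}$ be the name for ``$t^\xi_i$, where $i=\dot\kappa_\xi$''. For limit $\zeta\le\rho$, let $t^\zeta$ name the limit of the earlier terms.

We check in $V[G]$ that $t^\zeta$ is a condition. Suppose $\xi_0<\zeta$ and $i\le\kappa_{\xi_0}$. Then $t^{\xi+1}\le t^\xi_i\le t^\xi$ holds in $V[G]$ for all $\xi\in[\xi_0,\zeta)$. Therefore
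\begin{equation}\label{eq3}
\langle t^\xi_i\res\gamma_i\mid\xi_0\le\xi<\zeta\rangle\text{ is decreasing, with limit }t^\zeta\res\gamma_i .
\end{equation}
This is a ground model sequence of good names, so $t^\zeta\res\gamma_i$ is a condition by Lemma~\ref{limit}(1). It follows that $t^\zeta$ is a condition up to $\sup_{\xi<\zeta}\gamma_{\kappa_\xi}$. From there on it agrees with $t$, so it is a condition.

Finally, fix $x\in X$ and $i<\kappa$, and take $\zeta=\rho$ and $\xi_0=\ell(x)+1$. By (S2), some condition with stem $x$ forces \eqref{eq3}. So $t^\rho\res\gamma_i$ is $x$-good by Lemma~\ref{limit}(2). As $x$ and $i$ were arbitrary, $t^\rho$ is good.
\end{proof}

\subsubsection{Distributivity and closure}

\begin{corollary}\label{distributive}
Over $V[G]$, the forcing $\QQ$ adds no $\kappa$-sequences of ordinals and has the $\lambda^+$-chain condition. In particular, it preserves cardinals and cofinalities.
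\end{corollary}

\begin{proof}
Take $t\in\TT_{\lambda^+}$ and fewer than $\kappa$ names for dense open subsets of $\dot\QQ$. By Lemmas~\ref{limit} and~\ref{dense}, there is a decreasing sequence of good names below $t$ that are forced into these sets one after another, and it has a lower bound. So in $V[G]$ any fewer than $\kappa$ dense open sets have dense intersection. Since $\kappa$ is singular there, the same holds for $\kappa$ many.

Two conditions are compatible if they agree wherever both are nonempty. As $\lambda^\kappa=\lambda$ in $V[G]$, the $\Delta$-system lemma gives the chain condition.
\end{proof}

For a statement $\psi$ of the forcing language of $\PP$, let $\TT^{x,\psi}_\gamma$ be $\TT_\gamma$ ordered by $x\Vdash^*(\psi\to s\le t)$. Any two names can be combined into one that equals the first if $\psi$ holds and the second otherwise. So, up to equivalence of conditions, $t\mapsto(t,t)$ is an isomorphism
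\begin{equation}\label{product}
\TT^x_\gamma\cong\TT^{x,\psi}_\gamma\times\TT^{x,\neg\psi}_\gamma .
\end{equation}

\begin{corollary}\label{cohen}
The good names form a dense $\lambda$-closed subset of each $\TT^{x,\psi}_\gamma$. If $0<\gamma<\lambda^+$, then $\TT^x_\gamma$ is forcing equivalent to $\Add(\lambda,1)$.
\end{corollary}

\begin{proof}
Let $\langle t_i\mid i<\tau\rangle$, with $\tau\le\kappa$, be good and decreasing in $\TT^{x,\psi}_\gamma$. Put $\xi:=\ell(x)+1$. By Lemma~\ref{limit}(1), there is a name $t$ for a lower bound of the longest decreasing initial segment of $\langle t_i\mid i<\min(\tau,\dot\kappa_\xi)\rangle$. By (S1) and (S2), $x\Vdash^*(\psi\to t\le t_i)$ for each $i<\tau$. Now extend $t$ to a good name.

For the second assertion take $\psi$ to be trivial. Every atomless $\lambda$-closed order of size $\lambda=\lambda^{<\lambda}$ is equivalent to $\Add(\lambda,1)$; see \cite{Cum}.
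\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $G*K$ be generic for $\PP*\dot\QQ$. For $\beta<\lambda^+$ put $C_\beta:=\bigcup_{q\in K}q(\beta)$. This is a club in $\lambda$ whose accumulation points lie in $(E^\lambda_{<\kappa})^V$.

\begin{theorem}\label{reflection}
Let $0<\theta<\rho$, and assume one of the following.
\begin{itemize}
\item[(a)] $\Add(\lambda,1)$ forces $\rfl_{<\kappa}(E^\lambda_{<\kappa})$.
\item[(b)] $\theta=1$, and the hypothesis of Main Theorem~\ref{mt2} holds.
\item[(c)] $\theta=1$, $\PP$ has no collapses, and $\Add(\lambda,1)$ forces $\rfl(E^\lambda_{<\kappa})$.
\end{itemize}
Then in $V[G][K]$ any $\theta$ stationary subsets of $\lambda$ reflect at a common point.
\end{theorem}

\begin{proof}
Suppose $\langle S_i\mid i<\theta\rangle$ is a counterexample. The union of the sets $\Gamma_\nu$ contains a club, and $\theta<\cf(\kappa)$. So, after shrinking, we may assume that all $S_i$ are contained in one $\Gamma_{\nu_0}$, with $\rho<\nu_0<\kappa$. By the chain conditions, there is a nonzero $\gamma<\lambda^+$ such that the $S_i$ have $\PP*\dot\QQ_\gamma$-names $\dot S_i$. We take these to be names for subsets of $\Gamma_{\nu_0}$.

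For a stem $y$, the \emph{trace} $\dot S_i^y$ is the $\TT^y_\gamma$-name for
\[
\{\alpha\mid (r,s)\Vdash\alpha\in\dot S_i\text{ for some $r\in\PP$ with stem $y$ and some $s$ in the generic filter}\}.
\]
Using Corollary~\ref{cohen}, let $\dot D^y$ be a $\TT^y_\gamma$-name for a club that contains $0$ and is disjoint from those $\dot S^y_i$ that are nonstationary. Let $\beta\ge\gamma$ be given by (B) for these names.

\begin{claim}\label{c1}
There are $t\in\TT_\gamma$ and $p_i\in G$, for $i<\theta$, such that:
\begin{itemize}
\item $t^G$ forces over $V[G]$ that the $\dot S_i$ have no common reflection point;
\item $t\Vdash_y$ ``$\dot S^y_i$ is stationary'' for every stem $y$ below $p_i$.
\end{itemize}
\end{claim}

\begin{proof}
Choose accumulation points $\alpha_i\in S_i$ of $C_\beta$. By Corollary~\ref{distributive}, the sequence $\langle\alpha_i\mid i<\theta\rangle$ is in $V[G]$. Take $q\in K$ such that every $\alpha_i$ is an accumulation point of $q(\beta)$, and such that $q\res\gamma$ forces both that $\alpha_i\in\dot S_i$ for all $i$ and that there is no common reflection point. Let $t$ be a name for $q\res\gamma$.

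Fix $i$, and let $p_i\in G$ and $s\in\TT_\beta$ witness $(*)$ for $\alpha_i$. Strengthen $p_i$ within $G$ so that $p_i\Vdash t\le s\res\gamma$ and $(p_i,t)\Vdash\alpha_i\in\dot S_i$. If $y$ is below $p_i$, then $t\Vdash_y\alpha_i\in\dot D^y\cap\dot S_i^y$. By the choice of $\dot D^y$, the name $t$ forces that $\dot S^y_i$ is stationary.
\end{proof}

\begin{claim}\label{c2}
There is $p\in\PP$, with top $\nu>\nu_0$ and stem $(z,c)$, such that $(p,t)$ forces that the $\dot S_i$ have no common reflection point, and each of the sets
\[
Z_i:=\{z'\le z\mid t\Vdash_{(z',c)}\text{``$\dot S_i^{(z',c)}$ is stationary''}\}
\]
is dense below $z$ in $\PP(\rho,\nu)$.
\end{claim}

\begin{proof}
In $V$, let $P_i$ be the set of conditions having the property stated for $p_i$ in Claim~\ref{c1}. Let $X_i$ be the set of stems below members of $P_i$. Since $\theta<\cf(\kappa)$ in $V[G]$, the tops of the $p_i$ are bounded in $\kappa$. So there is $p\in G$, with top $\nu>\nu_0$, such that $(p,t)$ forces that there is no common reflection point, and $p$ forces that each $P_i\cap\dot G$ has a member with top at most $\nu$. Write the stem of $p$ as $(z,c)$, and work in $V$ from now on.

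Membership in $X_i$ persists when the last collapse of a stem is strengthened. There are at most $\nu^+$ pairs $(i,z')$, and $\CC(\nu,\kappa)$ is $\nu^{++}$-closed. So we may strengthen $c$ to ensure that $(z',c)\in X_i$ whenever $(z',c')\in X_i$ for some $c'\supseteq c$.

Given $i$ and $z'\le z$, replace $z$ by $z'$ in $p$. The result has a common extension $r$ with some $p'\in P_i$ whose top is at most $\nu$. Restricting $r$ to $\nu+1$ gives a stem $(z'',c'')$ with $z''\le z'$ and $c''\supseteq c$. This stem is below $p'$, since we can attach to it the upper part of $p'$, restricted to the points $\mu\succ\nu$. Hence $(z'',c)\in X_i$, and so $z''\in Z_i$.
\end{proof}

In cases (b) and (c), strengthen $z$ to a member of $Z_0$ and then replace $Z_0$ by $\{z\}$. In every case each $Z_i$ is predense below $z$.

Let $x:=(z,c)$, and let $H\s\TT^x_\gamma$ be $V$-generic with $t\in H$. By Corollary~\ref{cohen}, $V[H]$ is an extension of $V$ by $\Add(\lambda,1)$. For $i<\theta$ and $z'\in Z_i$, put
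\[
S_{i,z'}:=\{\alpha\mid (r,s)\Vdash\alpha\in\dot S_i\text{ for some $r$ with stem $(z',c)$ and some $s\in H$}\}\s\Gamma_\nu .
\]

These sets are stationary in $V[H]$. To see this, let $y:=(z',c)$, and let $\psi$ say that $\nu$ is on the generic sequence and $z'$ is in the induced filter on $\PP(\rho,\nu)$. Then $\TT^{x,\psi}_\gamma=\TT^y_\gamma$. By \eqref{product}, $H$ induces a generic filter $H^y\s\TT^y_\gamma$. The value of $\dot S^y_i$ under $H^y$ is $S_{i,z'}$, so this set is stationary in $V[H^y]$. The other factor of \eqref{product} still has a dense $\lambda$-closed subset in $V[H^y]$. By Lemma~\ref{closed}, applied there with $\delta=\lambda$, it preserves stationarity.

There are at most $\nu^+$ sets $S_{i,z'}$. We choose a common reflection point $\delta<\lambda$ for them in $V[H]$. Recall that $V[H]$ has no new bounded subsets of $\lambda$, and that fewer than $\eta$ stationary subsets of a measurable cardinal $\eta$ always reflect together.
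\begin{itemize}
\item In case (a), add $E^\lambda_{\nu^+}$ to the family and take the least common reflection point. Then $\nu^+<\cf(\delta)<\kappa$.
\item In case (b), the hypothesis gives $\delta$ with $\nu^+<\cf(\delta)<\kappa$.
\item In case (c), take the least reflection point. Then $\cf(\delta)$ is not measurable, and so it is less than $\kappa$.
\end{itemize}

Fix a club $e\s\delta$ of order type $\cf(\delta)$. For each $i<\theta$, $z'\in Z_i$ and $\alpha\in S_{i,z'}\cap e$, choose a witnessing pair $(r,s)$. This is a list of fewer than $\kappa$ pairs, so it lies in $V$, as do the sets $S_{i,z'}\cap e$. By distributivity, some $t^*\in H$ is $\le_x$-below $t$ and all the chosen names $s$. By (G1) and (S1), there is $p^*\le p$ with stem $x$ that forces all these inequalities and whose upper part extends those of all the chosen $r$. By Corollary~\ref{preserve}, we may also assume that $p^*$ forces each $S_{i,z'}\cap e$ to remain stationary in $\delta$.

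Now take any generic filter for $\PP*\dot\QQ_\gamma$ containing $(p^*,t^*)$. For each $i$, some $z'\in Z_i$ lies in the induced filter on $\PP(\rho,\nu)$. Then every pair $(r,s)$ chosen for $i$ and $z'$ is in the generic filter, so the value of $\dot S_i$ contains $S_{i,z'}\cap e$. This set is still stationary, because $\QQ_\gamma$ adds no subsets of $\delta$. Thus $(p^*,t^*)\le(p,t)$ forces that all $\dot S_i$ reflect at $\delta$, contradicting Claim~\ref{c2}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt1}]
Use $\PP$ without collapses. By Corollaries~\ref{cardinals} and~\ref{distributive}, $V[G][K]$ has the same cardinals as $V$ and satisfies $\cf(\kappa)=\rho$. Apply cases (c) and (a) of Theorem~\ref{reflection}.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{mt2} and~\ref{mt3}]
Use $\PP$ with collapses, and apply cases (b) and (a) respectively. If $\rho<\aleph_\rho$ in $V$, then Corollaries~\ref{cardinals} and~\ref{distributive} give $\kappa=\aleph_\rho$ and $\lambda=\aleph_{\rho+1}$ in $V[G][K]$.

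If $\rho=\aleph_\rho$, then $\rho$ is inaccessible. In this case multiply each $\PP(\rho,\nu)$, including $\PP$, by $\col(\omega,{<}\rho)$, and count the new coordinate as part of the stem. Then $\rho$ remains regular and becomes $\omega_1$, so again $\kappa=\aleph_\rho$. The extra factor has size $\rho$, so (S1), (S2), Corollary~\ref{preserve} and all the size bounds are unaffected, and the proof applies as written.
\end{proof}

\begin{corollary}
If $\gch$ holds and $\kappa$ is $\kappa^+$-supercompact, then in some forcing extension any countably many stationary subsets of $\aleph_{\omega_1+1}$ reflect at a common point.
\end{corollary}

\begin{proof}
Iterate $\Add(\alpha^+,1)$ with Easton support over the inaccessible $\alpha\le\kappa$. By Silver's master condition argument \cite{Cum}, this preserves $\gch$ and the $\kappa^+$-supercompactness of $\kappa$. Both survive a further $\Add(\kappa^+,1)$, which is absorbed by the last iterand. Under $\gch$, a $\kappa^+$-supercompact cardinal satisfies $\rfl_{<\kappa}(E^{\kappa^+}_{<\kappa})$ and carries a Mitchell increasing $\omega_1$-sequence \cite{SRK}. Apply Main Theorem~\ref{mt3} with $\rho=\omega_1$.
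\end{proof}

\section*{Remarks and further developments}

In \cite{Oren}, a generic filter for the closed forcing attached to a stem is read off the final generic through the map $p\mapsto\dot c^p$. We were unable to verify that this map preserves order when an extension shrinks a measure one set inside the stem. The question does not arise here. Our filter $H$ is only an auxiliary generic over $V$, and the clubs $C_\beta$ supply the stationary traces.

We do not know whether the reflection hypotheses must be assumed after $\Add(\kappa^+,1)$, or whether it is enough to assume them in $V$.

\end{document}
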